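\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Probing local decoherence effects with Galactic and supernova neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An environment with a finite correlation length cannot damp neutrino
oscillations without deflecting the neutrinos. For homogeneous,
energy-conserving environments we turn this fact into an inequality, which
makes astrophysical neutrinos sensitive to pure dephasing. If the environment
is pointlike at TeV energies and at rest in the cosmic frame, the IceCube
diffuse flux limits a constant damping rate to
$\gamma\lesssim8\times10^{-32}$~GeV for every pair of mass states, about seven
orders of magnitude below the best oscillation limits. If the three states are
treated symmetrically, SN1987A gives $\gamma\lesssim4\times10^{-36}$~GeV, and
improves on oscillation limits for correlation lengths up to a micron.
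Strictly nonlocal dephasing is not constrained.
\end{abstract}
\maketitle

Oscillation experiments show that superpositions of neutrino mass states stay
coherent over thousands of kilometers. Lisi, Marrone, and Montanino (LMM)
\cite{LMM} used this fact, and the Super-Kamiokande atmospheric data, to bound
the decoherence that an unknown environment, such as spacetime foam
\cite{Foam}, might induce.

In their framework the $\nu$ density matrix obeys a Lindblad equation which
conserves energy and does not decrease entropy. In the mass basis,
\begin{equation}
\dot\rho_{ij}=-(ik_{ij}+\gamma_{ij})\,\rho_{ij}\ ,
\label{deph}
\end{equation}
where $k_{ij}=(m_i^2-m_j^2)/2E$ and $\gamma_{ii}=0$, in natural units
\cite{Conv}. For two flavors with mixing angle $\theta$, the survival
probability after a length $x$ is
\begin{equation}
P_{\mu\mu}=1-\tfrac12\sin^22\theta\,(1-e^{-\gamma x}\cos kx)\ .
\end{equation}
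With $\gamma=\gamma_0(E/{\rm GeV})^n$, LMM found
$\gamma_0<3.5\times10^{-23}$, $0.9\times10^{-27}$, and $2\times10^{-21}$~GeV
for $n=0$, $2$, and $-1$, at 90\% C.L.

These limits have since been lowered. IceCube obtained
$1.2\times10^{-24}$~GeV for $n=0$ \cite{IC24} and, very recently,
$7.3\times10^{-34}$~GeV for $n=2$ \cite{IC26}, taking
$\gamma_{21}=\gamma_{31}=\gamma_{32}$. Reactor and accelerator data lead for
$n<0$ in the atmospheric sector \cite{DeRo,JUNO}. For $n=-1$, JUNO gives
$3.8\times10^{-23}$~GeV if $\gamma_{21}=0$, and $1.1\times10^{-24}$~GeV if
$\gamma_{21}=\gamma_{31}$ \cite{JUNO}. For $\gamma_{21}$ alone, solar and
KamLAND data give $6.7\times10^{-25}$~GeV ($n=0$) and $7.8\times10^{-27}$~GeV
($n=-1$) at 95\% C.L.\ \cite{Fogli}.

Astrophysical baselines are usually considered useless for testing
Eq.~(\ref{deph}), because the mass states arrive incoherent in any case
\cite{IC26,Tern}. The strong SN1987A limits of Ternes, Pagliaroli, and
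Villante \cite{Tern} concern a different model \cite{Stut}, in which neutrinos
are lost. Equation~(\ref{deph}), however, says nothing about the direction of
flight. The conflict between locality and energy-momentum conservation in
dissipative dynamics has long been known \cite{BSP}, and decoherence is tied to
diffusion in other contexts \cite{Trade}. Flavor damping by collisions is also
well understood \cite{Stod}, and has been computed for specific media
\cite{Media}. Scattering on dark matter has been proposed to delay supernova
neutrinos or to spread them into a diffuse flux \cite{Echo}. Here we use these
ideas to bound the $\gamma_{ij}$ themselves, without choosing an interaction.
We derive the least deflection that must accompany a given damping rate, and
show that it would trap neutrinos in the Galaxy and delay those from SN1987A.

We assume a Markovian environment which is homogeneous and isotropic in its
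rest frame. As in Eq.~(\ref{deph}), it leaves the energy, mass, and helicity of
a neutrino unchanged. It acts equally on $\nu$ and $\bar\nu$. On scales larger
than the $\nu$ wavelength and than the correlation length $\xi$ of the
environment, the density matrix for position $\bm x$ and direction $\bm u$ then
obeys the Boltzmann form of the Lindblad equation \cite{Stod,Cova},
\begin{align}
(\partial_t+\bm u\cdot\nabla)\rho_{ij}(\bm u)
&=-\left[ik_{ij}+\tfrac12(\Gamma_i+\Gamma_j)\right]\rho_{ij}(\bm u)\nonumber\\
&\quad+\int\! d\Omega'\sum_a f_i^af_j^{a*}\,\rho_{ij}(\bm u')\ .
\label{boltz}
\end{align}
The amplitude $f_i^a(\bm u,\bm u')$ describes the scattering of $\nu_i$ on a
disturbance of type $a$, and is otherwise arbitrary. By isotropy, the sum over
$a$ depends only on the angle $\alpha$ between $\bm u$ and $\bm u'$. The
differential and total collision rates of $\nu_i$ are $W_i=\sum_a|f_i^a|^2$ and
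$\Gamma_i=\int d\Omega\,W_i$.

Integration of Eq.~(\ref{boltz}) over $\bm x$ and $\bm u$ returns exactly
Eq.~(\ref{deph}), up to a shift of $k_{ij}$, with the familiar rate \cite{Stod}
\begin{equation}
\gamma_{ij}=\int\! d\Omega\,K_{ij}\ ,\qquad
K_{ij}=\tfrac12\sum_a|f_i^a-f_j^a|^2\ .
\label{K}
\end{equation}
Since $|f-f'|^2\le2|f|^2+2|f'|^2$, one has at every angle
\begin{equation}
W_i+W_j\ge K_{ij}\ .
\label{point}
\end{equation}
We now fix a pair $(i,j)$ and drop its indices from $\gamma$ and $K$.

Oscillation analyses neglect the deflection, as if $K$ were a delta function
at $\alpha=0$. We measure the sharpness of $K$ by
\begin{equation}
N=\frac{4\pi}{\gamma}\,\max_\alpha K(\alpha)\ ,
\label{N}
\end{equation}
which locality keeps finite. To see this, expand $g=f_i^a-f_j^a$ in outgoing
helicity partial waves about the center of the disturbance, and suppose that
only angular momenta up to $J$ occur. The Cauchy--Schwarz inequality and the
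addition theorem bound $4\pi|g|^2$ by $\int d\Omega\,|g|^2$ times the number of
partial waves (a standard argument \cite{Rari}). Summing over $a$,
\begin{equation}
N\le2+4+\dots+(2J+1)=(J+\tfrac12)(J+\tfrac32)\ .
\end{equation}
A contact coupling to the $\nu$ current has $J=\frac12$ and $N\le2$. A contact
coupling to the energy-momentum tensor has $J=\frac32$ and $N\le6$. We call an
environment \emph{pointlike} if $N\le6$. For extended disturbances
$J\sim E\xi$, so that $N\sim(E\xi)^2$; this estimate will be used only to
translate $N$ into a length. Note that $N$ involves only the part of the
interaction which distinguishes $\nu_i$ from $\nu_j$.

Let $\langle\cdots\rangle$ denote the average over the angular distribution
$K/\gamma$. By Eq.~(\ref{N}), the probability that $1-\cos\alpha\le y$ is at
most $Ny/2$. The probability that $\sin^2\alpha\le y$ is at most
$N(1-\sqrt{1-y})\le Ny$. For any increasing function $F$ it follows that
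\begin{align}
\langle F(1-\cos\alpha)\rangle&\ge\int_0^1\!ds\,F(2s/N)\ ,\label{dom1}\\
\langle F(\sin^2\alpha)\rangle&\ge\int_0^1\!ds\,F(s/N)\ .\label{dom2}
\end{align}
Define the transport mean free paths by
$\lambda_i^{-1}=\int d\Omega\,W_i(1-\cos\alpha)$. Equations~(\ref{point}) and
(\ref{dom1}) then give
\begin{equation}
\gamma\le N\left(\lambda_i^{-1}+\lambda_j^{-1}\right)\ .
\label{trade}
\end{equation}
Thus at least one of the two states forgets its direction within a length
$2N/\gamma$. For the higher Legendre moments we use
$|P_l(\cos\alpha)|\le1-\zeta/[4(1+\zeta)]$, with $\zeta=l(l+1)\sin^2\alpha$
(proved in \cite{Lege}). Inserting it in Eq.~(\ref{dom2}), and replacing $s$ by
1 in the denominator, we get
\begin{equation}
\langle1-P_l\rangle\ge\frac18\,\frac{l(l+1)}{N+l(l+1)}\ .
\label{moments}
\end{equation}

To exploit Eq.~(\ref{trade}) one needs a lower limit on \emph{each}
$\lambda_i$. Seeing a distant source is not enough, since it would remain
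visible if, say, only $\nu_3$ scattered. A scattered state, however, lingers
near its place of birth, and its density builds up. Cosmic rays produce all
three mass states in the interstellar gas around us. We now show that
$\lambda_i\le1$~pc, for any $i$, would give too large a flux.

We identify the rest frame of the environment with that of the microwave
background. The Sun moves through it with velocity $\bm v$, where
$v=1.23\times10^{-3}$, toward Galactic latitude $b=48.3^\circ$ \cite{Planck}.
For $\lambda_i\le1$~pc the gas layer is hundreds of mean free paths thick, and
the diagonal part of Eq.~(\ref{boltz}) reduces to diffusion with coefficient
$D=\lambda_i/3$. Scattering is elastic, so each energy evolves separately, up
to Doppler shifts of order $v$. In the solar frame, the steady and nearly
isotropic $\nu_i$ intensity $I_i$ satisfies
\begin{equation}
-D\nabla^2I_i-\bm v\cdot\nabla I_i=\eta_i\,q\,n_H\ .
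\end{equation}
Here $n_H$ is the hydrogen density, $q(E)$ is the all-flavor emissivity per
atom and steradian, and $\eta_i$ is the share of $\nu_i$. The solution at the
Sun ($\bm x=0$) is $I_i=\eta_i\,q\,\Sigma_{\rm eff}$, with
\begin{equation}
\Sigma_{\rm eff}=\int\! d^3x\,n_H\,G\ ,\qquad
G=\frac{e^{(\bm v\cdot\bm x-v|\bm x|)/2D}}{4\pi D|\bm x|}\ .
\end{equation}

Since $G>0$, discarding gas gives a lower bound. We keep only the gas on the
upwind side, at heights $0<z<z_0=0.4$~kpc and within a horizontal distance
$R=5$~kpc, and model its density as a function of $z$ alone. Let $v_z=v\sin b$
and $v_\parallel=v\cos b$. Everything emitted by an infinite upwind plane is
carried past us at speed $v_z$, so $G$ integrates to $1/v_z$ over such a plane.
At horizontal distance $s$ one has $|\bm x|\ge s$ and
$\bm v\cdot\bm x-v|\bm x|\le v_zz_0-(v-v_\parallel)s$. The region $s>R$
therefore contributes at most
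\begin{equation}
\frac{e^{[v_zz_0-(v-v_\parallel)R]/2D}}{v-v_\parallel}<\frac{0.18}{v_z}
\qquad(\lambda_i\le1\ {\rm pc})\ .
\end{equation}
Integrating over $z$, we find
\begin{equation}
\Sigma_{\rm eff}\ge0.82\,\Sigma/v\ ,
\label{column}
\end{equation}
where $\Sigma=\int_0^{z_0}dz\,n_H/\sin b$ is the ordinary column density in the
direction of $\bm v$. Trapping amplifies it more than 660 times, for every
$\lambda_i\le1$~pc.

For very small $\lambda_i$ the relevant gas lies close to that line of sight.
The 21~cm column toward PG~1126$-$041, five degrees away, is
$4.35\times10^{20}$~cm$^{-2}$ \cite{Gius}. For $\lambda_i\sim1$~pc the average
disk is sampled, and its vertical half-column of $3.1\times10^{20}$~cm$^{-2}$
\cite{Dick} corresponds to $4.2\times10^{20}$~cm$^{-2}$ along $\bm v$. About
12\% of the latter lies above $z_0$. We adopt
$\Sigma=3.5\times10^{20}$~cm$^{-2}$, omitting ionized and molecular gas, so
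that $\Sigma_{\rm eff}\ge2.3\times10^{23}$~cm$^{-2}$.

The emissivity follows from spectrum-weighted moments \cite{Gais}:
$q=1.35\,\sigma Z_{N\pi}Z_{\pi\nu}I_N$, where the numerical factor accounts for
helium targets. We take the nucleon intensity
$I_N=1.8\,(E/{\rm GeV})^{-2.7}$~(GeV\,cm$^2$\,s\,sr)$^{-1}$, the inelastic
cross section $\sigma=45$~mb, $Z_{N\pi}=0.079$ \cite{Gais}, and
$Z_{\pi\nu}=0.34$ \cite{Zmom}. Kaons are omitted. Then
$q=2.9\times10^{-27}(E/{\rm GeV})^{-2.7}$~(GeV\,s\,sr)$^{-1}$. Pion decay and
the measured mixing \cite{NuFit} give
$\eta_i\simeq(|U_{ei}|^2+2|U_{\mu i}|^2)/3\gtrsim1/4$ for all $i$. A single
trapped state thus yields
\begin{equation}
E^2I_i\gtrsim2.6\times10^{-7}\left(\frac{E}{10\ {\rm TeV}}\right)^{-0.7}
\frac{\rm GeV}{\rm cm^2\,s\,sr}\ .
\label{flux}
\end{equation}

In units of $10^{-7}$~GeV/(cm$^2$\,s\,sr), Eq.~(\ref{flux}) equals 4.2 at
5~TeV and 2.6 at 10~TeV. IceCube has measured the entire isotropic
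astrophysical flux in two analyses \cite{ICsp}. Their best fits, summed over
flavors, give 1.0 and 1.2 at these energies (starting events), or 0.5 and 0.8
(combined sample) \cite{Fits}. The trapped flux alone would be too large by
factors between two and eight, before any extragalactic contribution is added.
The fits assume equal flavor fractions. The least favorable case is $\nu_3$,
which contains almost no $\nu_e$ and gives fewer showers; this is partly offset
by its larger share, $\eta_3\simeq0.3$--$0.4$.

If $\gamma\ge2N/{\rm pc}$ held throughout 5--10~TeV, Eq.~(\ref{trade}) would
force $\nu_i$ or $\nu_j$ to be trapped at each of these energies. We conclude
that, somewhere in this band,
\begin{equation}
\gamma_{ij}\lesssim1.3\times10^{-32}\,N\ {\rm GeV}
\label{galaxy}
\end{equation}
for each pair $(i,j)$. No relation among the couplings of the three states has
been assumed. Equation~(\ref{galaxy}) comes from a comparison of fluxes and
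carries no formal confidence level. It relies on the simple gas model above,
and on a cosmic-ray intensity which has been typical of the local disk over the
few million years that neutrinos take to drift past us.

A stronger bound holds if the environment spares neither $\nu_1$ nor $\nu_2$,
in the sense that
\begin{equation}
W_1\ge rK\ ,\qquad W_2\ge rK
\label{r}
\end{equation}
for some $r>0$. An environment which is symmetric under permutations of the
mass states has $W_1=W_2=W_3$, and Eq.~(\ref{point}) then gives $r=\frac12$.
This is the natural realization of the ``phase perturbation'' model tested by
IceCube \cite{IC24,IC26,Stut}.

The neutrinos from SN1987A traveled $L=50$~kpc and arrived before the light,
which left the star about two hours after the collapse \cite{SN}. Their delay
was therefore below $\delta=\epsilon L\simeq10^4$~s, with
$\epsilon=2\times10^{-9}$. We need the probability $p$ that $\bar\nu_1$ (or
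$\bar\nu_2$) arrives so promptly. The mean delay does not determine $p$, since
it may be dominated by rare, large deflections. The following argument holds
for any shape of $K$.

By Eq.~(\ref{boltz}), each mass state performs a random flight
$\bm X(t)=\int_0^t dt'\,\bm u(t')$. Its lag $\Delta(t)=t-|\bm X(t)|$ never
decreases, so prompt arrival requires $\Delta(L)\le\delta$, and we define $p$
as the probability of this event. A prompt neutrino spends at most a time
$d+\delta$ in the shell $L\le|\bm X|\le L+d$. The prompt fluence, averaged over
a shell with $\delta\ll d\ll L$, is then at most $p$ times the free one.

Divide the flight into $M$ intervals of duration $\tau=L/M$, with displacements
$\bm X_m$. By the triangle inequality, $\Delta(L)\ge\sum_m(\tau-|\bm X_m|)$.
The terms are independent and identically distributed, because the law of
$|\bm X_m|$ does not depend on the initial direction. Each term obeys
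\begin{equation}
\tau-|\bm X_m|\ge\frac{\tau^2-|\bm X_m|^2}{2\tau}
=\frac\tau2\,\overline{(1-c)}\ ,
\end{equation}
where $c=\bm u(t)\cdot\bm u(t')$ and the bar averages $t$ and $t'$ over the
interval. For any $y>0$, Markov's inequality gives
$p\le e^y\,\mathbb E\,e^{-y\Delta(L)/\delta}$, where $\mathbb E$ is the
expectation over flights. Jensen's inequality, applied to the bar, then yields
\begin{equation}
p\le e^y\phi^M\ ,\quad
\phi=\overline{\mathbb E\,e^{-\kappa(1-c)}}\ ,\quad
\kappa=\frac{y}{2M\epsilon}\ .
\label{chern}
\end{equation}
We bound $\phi$ in two ways. Both use
$\overline{e^{-\Gamma|t-t'|}}=h(\Gamma\tau)$, where $h(x)=2(x-1+e^{-x})/x^2$ is
decreasing.

First, Eq.~(\ref{r}) lets us single out a class of collisions with rate
$r\gamma$ and angular distribution $K/\gamma$. If one of them occurs between
$t$ and $t'$, the density of $\bm u(t')$ given $\bm u(t)$ is at most $N/4\pi$,
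because further convolutions cannot raise a maximum. Since
$\int d\Omega\,e^{-\kappa(1-c)}\le2\pi/\kappa$,
\begin{equation}
\phi\le h(r\gamma\tau)+N/2\kappa\ .
\end{equation}
Take $M=10$ and $y=1$. For $N\le10^6$ and $r\gamma L\ge15$ one finds
$\phi\le0.643+0.020$, and hence $p<0.05$.

Second, expand $e^{-\kappa(1-c)}=\sum_la_lP_l(c)$. The coefficients are
proportional to modified spherical Bessel functions and are positive. They obey
$\sum_la_l=1$ (set $c=1$) and $a_l\le(2l+1)/2\kappa$ (use $|P_l|\le1$). In
multiple scattering one has exactly $\mathbb E\,P_l(c)=e^{-\Lambda_l|t-t'|}$,
with $\Lambda_l=\int d\Omega\,W_i(1-P_l)$ \cite{Goud}, and Eq.~(\ref{r}) gives
$\Lambda_l\ge r\gamma\langle1-P_l\rangle$. We bound the terms with $l<l_0$ by
$a_l$, and use Eq.~(\ref{moments}) for the others:
\begin{equation}
\phi\le\frac{l_0^2}{2\kappa}
+h\!\left(\frac{r\gamma\tau}{8}\,\frac{l_0^2}{N+l_0^2}\right)\ .
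\end{equation}
Take $M=6$, $y=3$, and $l_0=6400$. For $r\gamma L\ge432\,(1+N/l_0^2)$ the
argument of $h$ is at least 9. Then $\phi\le0.164+0.198$, and again $p<0.05$.

The data exclude such a suppression. Suppose that $p<0.05$ for both
$\bar\nu_1$ and $\bar\nu_2$ throughout 5--50~MeV. Since
$|U_{e2}|^2<|U_{e1}|^2\simeq0.68$ and $|U_{e3}|^2\simeq0.022$, at most a
fraction 0.034 of the energy emitted in that band could appear as prompt
$\bar\nu_e$, however it was shared among the mass states. The time-integrated
analysis of \cite{Tern} allows the whole binding energy, $5\times10^{53}$~erg,
to be emitted as $\bar\nu_e$. It still limits a constant loss rate to
$3.1\times10^{-37}$~GeV at 90\% C.L., which means that a fraction of at least
0.09 must arrive. Therefore, somewhere in 5--50~MeV,
\begin{align}
r\gamma&\lesssim2\times10^{-36}\ {\rm GeV}\qquad(N\le10^6)\ ,\label{sn1}\\
r\gamma&\lesssim5.6\times10^{-35}\left(1+\frac{N}{4\times10^7}\right){\rm GeV}\ ,
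\label{sn2}
\end{align}
where the second bound holds for any $N$. As a check, Eq.~(\ref{sn1}) is six
times weaker than the limit of \cite{Tern}, in which every collision removes
the neutrino.

\begin{table}[t]
\caption{Upper limits on $\gamma_0$ (GeV). The third column gives the strongest
oscillation limit known to us for any pair of mass states. The fourth follows
from Eq.~(\ref{galaxy}) for a pointlike environment ($N\le6$), evaluated at the
less favorable end of the band, and applies to every pair.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccc}
$n$ & LMM \cite{LMM} & Best previous & This work\\ \hline
$-1$ & $2\times10^{-21}$ & $7.8\times10^{-27}$ \cite{Fogli} & $8\times10^{-28}$\\
$0$ & $3.5\times10^{-23}$ & $6.7\times10^{-25}$ \cite{Fogli} & $8\times10^{-32}$\\
$1$ & -- & $4.8\times10^{-28}$ \cite{IC26} & $2\times10^{-35}$\\
$2$ & $0.9\times10^{-27}$ & $7.3\times10^{-34}$ \cite{IC26} & $3\times10^{-39}$\\
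$3$ & -- & $6.4\times10^{-39}$ \cite{IC26} & $6\times10^{-43}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares Eq.~(\ref{galaxy}) with the oscillation limits, quoted
as published (i.e., with deflections neglected). For $n=0$ and a pointlike
environment, the gain is about seven orders of magnitude. Some gain persists up
to $N\simeq5\times10^7$, or $\xi\sim10^{-16}$~m. For a symmetric environment,
Eq.~(\ref{sn1}) gives $\gamma_0\lesssim4\times10^{-36}$~GeV, a gain of eleven
orders. Equation~(\ref{sn2}) stays ahead of the oscillation limits up to
$N\simeq2\times10^{17}$, or $\xi\sim1\ \mu$m.

For $n=2$, the latest IceCube limit is improved by five orders of magnitude.
Writing $\gamma=\chi E^2/M_P$, with $M_P$ the Planck mass, the allowed
coefficient falls from $9\times10^{-15}$ to $\chi\lesssim4\times10^{-20}$. The
band used in Eq.~(\ref{galaxy}) lies inside the energy range of that search
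(0.5--100~TeV), so the comparison involves little extrapolation. The supernova
bound is not competitive in this case.

For $n=-1$ the Galactic bound relies on the power law over many decades in
energy. It improves the limit on $\gamma_{21}$ by one order of magnitude, and
the JUNO limit on $\gamma_{31}=\gamma_{32}$ by more than four. For a symmetric
environment, Eq.~(\ref{sn1}) gives $\gamma_0\lesssim2\times10^{-37}$~GeV, at
energies close to those of solar and reactor neutrinos.

Finally, we state what is not covered. Our bounds weaken in proportion to $N$
and disappear for $N\to\infty$, when the environment shifts the phase of an
entire wave front uniformly. In that limit we do not improve on oscillation
experiments. Environments which exchange energy with the neutrino, or change
its mass state, fall outside both Eq.~(\ref{deph}) and the present analysis.
Equations~(\ref{trade}), (\ref{moments}), and the bounds on $p$ are exact
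consequences of Eq.~(\ref{boltz}), whereas the numerical limits also depend on
the astrophysical inputs quoted above.

In conclusion, local dephasing requires a minimum amount of angular diffusion,
and astrophysical data constrain this diffusion even though they cannot reveal
the loss of coherence itself. The resulting limits lie well below those from
oscillations, and the Galactic one holds even if a single mass state is
affected. Should an oscillation experiment observe a constant dephasing rate
near present sensitivities, an environment of the kind considered here would
have to be correlated over at least $10^{19}$ Planck lengths.

\begin{thebibliography}{99}
\bibitem{Zmom} $Z_{\pi\nu}$ is the sum, over the three decay neutrinos, of the
mean value of $(E_\nu/E_\pi)^{1.7}$. With $\mu=m_\mu^2/m_\pi^2=0.573$, the
direct neutrino gives $(1-\mu)^{1.7}/2.7=0.087$. The corresponding moment of
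the muon is $(1-\mu^{2.7})/[2.7(1-\mu)]=0.675$. The unpolarized muon decay
spectra $\frac53-3x^2+\frac43x^3$ and $2-6x^2+4x^3$ have moments 0.213 and
0.166. The total is $0.087+0.675\times0.379=0.34$.
\bibitem{Fits} We use the broken power laws in Table~III of \cite{ICsp}. For
the starting events (combined sample), the flux at 100~TeV is
$2.28\ (1.77)\times10^{-18}$~(GeV\,cm$^2$\,s\,sr)$^{-1}$. The spectral index is
1.72 (1.31) below and 2.84 (2.74) above a break at $10^{4.52}$
($10^{4.39}$)~GeV. We take these normalizations per flavor and multiply them by
three.
\end{thebibliography}

\end{document}
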